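\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\GE}{GE}
\DeclareMathOperator{\std}{Std}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\title[Minimal surfaces in fractional Brownian environments]
{A short proof of the fluctuation bounds for minimal surfaces in fractional Brownian environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dembin, Elboim and Peled determined the height and ground energy fluctuations of harmonic minimal surfaces of dimension $d\le3$ in a fractional Brownian environment, together with the exponents of their tails. They also showed that such surfaces delocalize slowly when $d=4$ and localize when $d\ge5$.

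We give a short, self-contained proof of these three theorems, for every codimension and every Hurst parameter $H\in(0,1)$. The upper bounds follow, in all dimensions at once, from one self-improving moment inequality. The lower bounds follow from comparing the surface with two opposite shifts, and do not use the upper bounds. In dimension four the argument also lowers the power of the logarithm in the upper bounds.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An elastic surface placed in a random potential must balance the cost of bending against the gain from reaching favorable regions. Dembin, Elboim and Peled~\cite{DEP} studied this competition for $d$-dimensional surfaces with $n$ transversal directions, when the potential is a fractional Brownian field of Hurst parameter $H$ in those directions. For $d<4$ they proved that, in a box of size $L$, the height is of order $L^\xi$ and the ground energy fluctuates on the scale $L^\chi$, where
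\begin{equation}\label{eq:exponents}
\xi:=\frac{4-d}{4-2H},\qquad \chi:=\frac{4-d}{2-H}+d-2=2\xi+d-2=H\xi+\frac d2 .
\end{equation}
They also showed that $d=4$ is the critical dimension for localization. The purpose of this paper is to give a simpler proof of these results.

\subsection{The model}
Fix integers $d,n,L\ge1$ and $H\in(0,1)$, and put $\Lambda=\Lambda_L:=\{-L,\dots,L\}^d$. We write $|\cdot|$ both for the Euclidean norm and for cardinality.

A \emph{fractional Brownian field} is a continuous centered Gaussian process $(B_x)_{x\in\R^n}$ with
\begin{equation}\label{eq:cov}
\cov(B_x,B_y)=\tfrac12\big(|x|^{2H}+|y|^{2H}-|x-y|^{2H}\big).
\end{equation}
Thus $B_0=0$, and for $y\in\R^n$ and $h>0$ the processes $(B_{x+y}-B_y)_x$ and $(h^{-H}B_{hx})_x$ have the law of $B$. The \emph{disorder} $\eta=(\eta_{v,x})_{v\in\Lambda,x\in\R^n}$ consists of independent copies $\eta_{v,\cdot}$ of $B$.

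A \emph{surface} is a function $\phi:\Lambda\to\R^n$, extended by zero to $\Z^d$. Its energy is
\[
\cH^\eta(\phi):=\tfrac12\|\nabla\phi\|^2+\eta(\phi),\qquad
\|\nabla\phi\|^2:=\sum_{u\sim v}|\phi_u-\phi_v|^2,\qquad
\eta(\phi):=\sum_{v\in\Lambda}\eta_{v,\phi_v},
\]
where the first sum is over the edges of $\Z^d$. The \emph{ground energy} is $\GE^\eta:=\min\cH^\eta$, and the minimizer $\varphi^\eta$ is the \emph{minimal surface}. We drop the superscript when the disorder is $\eta$.

\begin{prop}\label{prop:exist}
Almost surely $\cH^\eta$ has exactly one minimizer. All moments of $\max_v|\varphi_v|$ and of $\GE$ are finite.
\end{prop}

\subsubsection{Background}
For $H=1/2$ and $n=1$ the model describes interfaces of the random-field Ising model, and the value $\xi=(4-d)/3$ was predicted by Grinstein--Ma~\cite{GM} and Villain~\cite{V}. Dembin, Elboim, Hadas and Peled~\cite{DEHP} developed the rigorous theory for disorder with short-range correlations. Otto, Palmieri and Wagner~\cite{OPW} treated $d=n=1$, $H=1/2$, and obtained in particular the upper bound on the height at a given vertex; see also~\cite{OP}. To our knowledge, the only earlier proof of the theorems below is the one in~\cite{DEP}, to which we refer for the physics literature.

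\subsection{Main results}
The following are Theorems 1.2--1.4 of~\cite{DEP}, with a small improvement in dimension four. Throughout, $C,c>0$ denote constants that depend only on $d,H,n$ and may change from line to line. In all the lower bounds they depend only on $d$ and $H$.

\subsubsection{Low dimensions}
\begin{theorem}\label{thm:low}
Let $d\in\{1,2,3\}$. For all $t>0$ and $L\ge1$:
\begin{enumerate}
\item Height:
\begin{equation}\label{eq:low-height}
ce^{-Ct^{4-2H}}\le\P\Big(\max_{v\in\Lambda}|\varphi_v|\ge tL^{\xi}\Big)\le Ce^{-ct^{4-2H}}.
\end{equation}
The lower bound also holds for the event that $|\varphi_v|\ge tL^\xi$ at $c|\Lambda|$ or more vertices.
\item Ground energy: $cL^\chi\le\std(\GE)\le CL^\chi$, and
\begin{equation}\label{eq:low-energy}
ce^{-Ct^{2-H}}\le\P\big(|\GE-\E\GE|\ge tL^{\chi}\big)\le Ce^{-ct^{2-H}}.
\end{equation}
\end{enumerate}
\end{theorem}

\subsubsection{Critical dimension}
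\begin{theorem}\label{thm:four}
Let $d=4$. For all $t>0$, $L\ge2$ and $v\in\Lambda$:
\begin{enumerate}
\item Height: $\P\big(|\varphi_v|\ge t(\log L)^{\frac4{4-2H}}\big)\le Ce^{-ct^{4-2H}}$. If $L\ge3$ then
\begin{equation}\label{eq:four-height}
\frac1{|\Lambda|}\sum_{u\in\Lambda}\P\Big(|\varphi_u|\ge c(\log\log L)^{\frac1{4-2H}}\Big)\ge c .
\end{equation}
\item Ground energy: $\std(\GE)\le CL^2(\log L)^{\frac{4H}{4-2H}}$, and
\[
\P\Big(|\GE-\E\GE|\ge tL^2(\log L)^{\frac{4H}{4-2H}}\Big)\le Ce^{-ct^{2-H}}.
\]
If $L\ge3$ then $\std(\GE)\ge cL^2(\log\log L)^{\frac H{4-2H}}$.
\end{enumerate}
\end{theorem}

The upper bounds of~\cite{DEP} have $5$ and $5H$ where we have $4$ and $4H$ in the numerators. The condition $L\ge3$ only makes $\log\log L$ positive. We do not revisit the relation between quantiles of height and energy that is discussed after Theorem~1.3 of~\cite{DEP}.

\subsubsection{High dimensions}
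\begin{theorem}\label{thm:high}
Let $d\ge5$. For all $t>0$, $L\ge1$ and $v\in\Lambda$:
\begin{enumerate}
\item Height: $ce^{-Ct^{4-2H}}\le\P(|\varphi_v|\ge t)\le Ce^{-ct^{4-2H}}$.
\item Ground energy: $cL^{d/2}\le\std(\GE)\le CL^{d/2}$, and
\[
\P\big(|\GE-\E\GE|\ge tL^{d/2}\big)\le Ce^{-ct^{2-H}}.
\]
\end{enumerate}
\end{theorem}

\subsection{The method and its sources}
As in~\cite{DEHP,DEP}, we start from the effect of shifting the surface and the disorder together. From these papers we also take the plan of bounding the height scale by scale, using concentration of the ground energy under local resampling. The rest of the argument differs in three ways.

\emph{Upper bounds.} We work with moments. The Maurey--Pisier rotation argument~\cite{P} bounds the moments of the ground energy by those of the height, with no truncation. The height then satisfies an inequality of the form $M\le CM^{H/2}$, suitably normalized, and this replaces the recursions for tail probabilities in~\cite{DEP}. A self-improving argument of this kind, with truncation, appears for $d=n=1$ in~\cite{OPW}. We separate scales with explicit polynomials of the Laplacian, an idea from Bauerschmidt's finite range decomposition~\cite{B}. No Green's function estimates are needed, and the maximum is controlled by H\"older's inequality instead of chaining.

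\emph{Lower bound on the energy for $d\le3$.} Adding the inequalities given by two opposite shifts bounds an explicit Gaussian variable by three copies of the ground energy; see~\eqref{eq:three}. This inequality occurs as a step in the proof of~\cite[Proposition~4.2]{DEP}. We observe that it gives the lower bound in~\eqref{eq:low-energy} on its own, with no information on the height.

\emph{Lower bounds on the height.} We use the Gaussian observable introduced in~\cite[Section~4]{DEP}, but tilt the measure by it and compare \emph{expected} energies. This takes the place of the analysis of constrained minimizers in~\cite[Sections 4.1--4.3]{DEP}. In dimension four, a second moment bound for an average of tilts, a familiar device in hypothesis testing, replaces fractal percolation.

No result of~\cite{DEHP,DEP,OPW} is assumed. We use two classical theorems on Gaussian processes, those of Cameron--Martin and Fernique, and state them where they are needed.

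\subsection{Reader's guide}
Section~\ref{sec:identity} contains the shift identity and the concentration estimates. The upper bounds are proved in Section~\ref{sec:loc} and the lower bounds in Section~\ref{sec:deloc}; these two sections are independent of each other. Section~\ref{sec:exist} proves Propositions~\ref{prop:exist} and~\ref{prop:conc}.

\section{The shift identity and first consequences}\label{sec:identity}

\subsection{Notation}
Let $e_1,\dots,e_n$ be the standard basis of $\R^n$, and let $(\phi,\phi'):=\sum_v\phi_v\cdot\phi'_v$. Let $A$ be the $\Lambda\times\Lambda$ matrix with $2d$ on the diagonal, $-1$ at adjacent pairs and $0$ elsewhere. Matrices act on each component of a surface, so $\|\nabla\phi\|^2=(\phi,A\phi)$. For a random number or vector $Y$ and $p\ge2$, put $\|Y\|_p:=(\E|Y|^p)^{1/p}$, and let
\[
M_p:=\max_{v\in\Lambda}\|\varphi_v\|_p<\infty .
\]
For a fixed surface $\phi$, the variable $\eta(\phi)$ is a centered Gaussian with variance $\sum_v|\phi_v|^{2H}$. Recall that a centered Gaussian $Y$ satisfies $\|Y\|_p\le\sqrt p\,\std(Y)$.

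\subsection{The shift identity}
For a deterministic surface $s$, define
\[
\eta^s_{v,x}:=\eta_{v,x+s_v}-\eta_{v,s_v}.
\]
Then $\eta^s$ has the law of $\eta$, and it agrees with $\eta$ at the vertices where $s$ vanishes. The next identity is~\cite[Proposition~2.1]{DEP}, with the sign of $s$ reversed.

\begin{prop}\label{prop:identity}
For all surfaces $\phi$ and $s$,
\begin{equation}\label{eq:identity}
\cH^\eta(\phi+s)=\cH^{\eta^s}(\phi)+(\phi,As)+\tfrac12\|\nabla s\|^2+\eta(s).
\end{equation}
Consequently, every minimizer $\varphi$ of $\cH^\eta$ satisfies
\begin{equation}\label{eq:shift}
(\varphi,As)+\eta(s)\le\GE^\eta-\GE^{\eta^s}+\tfrac12\|\nabla s\|^2 .
\end{equation}
\end{prop}

\begin{proof}
For~\eqref{eq:identity}, expand $\|\nabla(\phi+s)\|^2$ and use $\eta(\phi+s)=\eta^s(\phi)+\eta(s)$. For~\eqref{eq:shift}, take $\phi=\varphi-s$ and use $\cH^{\eta^s}(\phi)\ge\GE^{\eta^s}$.
\end{proof}

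Adding~\eqref{eq:shift} for $s$ and for $-s$ eliminates the minimal surface:
\begin{equation}\label{eq:three}
\eta(s)+\eta(-s)\le2\GE^\eta-\GE^{\eta^s}-\GE^{\eta^{-s}}+\|\nabla s\|^2 .
\end{equation}

\subsection{Concentration estimates}
The following estimate is proved in Section~\ref{sec:conc-proof}.

\begin{prop}\label{prop:conc}
Let $S\subset\Lambda$, and let $\eta'$ be obtained from $\eta$ by replacing the fields $\eta_{v,\cdot}$, $v\in S$, with independent copies. For $p\ge2$,
\[
\|\GE^\eta-\GE^{\eta'}\|_p\le2\sqrt{p|S|}\,M_p^H .
\]
\end{prop}

It yields a moment version of~\cite[Lemma~2.4]{DEP}.

\begin{lemma}\label{lem:linear}
Let $p\ge2$ and $h\ge M_p$. If the surface $s$ vanishes off $S$ and $\max_v|s_v|\le h$, then
\[
\|(\varphi,As)\|_p\le10\sqrt{p|S|}\,h^H+\tfrac12\|\nabla s\|^2 .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:shift} for $s$ and $-s$,
\[
|(\varphi,As)|\le\sum_{\pm}\Big(|\GE^\eta-\GE^{\eta^{\pm s}}|+|\eta(\pm s)|\Big)+\tfrac12\|\nabla s\|^2 .
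\]
Let $\eta'$ be as in Proposition~\ref{prop:conc}. The pairs $(\eta^{\pm s},\eta')$ have the law of $(\eta,\eta')$, so the triangle inequality through $\GE^{\eta'}$ gives $\|\GE^\eta-\GE^{\eta^{\pm s}}\|_p\le4\sqrt{p|S|}\,h^H$. Also $\|\eta(\pm s)\|_p\le\sqrt{p|S|}\,h^H$.
\end{proof}

\section{Localization}\label{sec:loc}

In this section we prove all the upper bounds. Let $\ell_*$ be the least power of two with $\ell_*\ge L+1$. The letter $\ell$ ranges over the scales $1,2,4,\dots,\ell_*$.

\subsection{A decomposition into scales}
We write $A^{-1}$ as a sum over scales of products of two local matrices. Lemma~\ref{lem:linear} will be applied to the columns of one factor, while the other factor averages at scale $\ell$.

\begin{lemma}\label{lem:scales}
There are symmetric $\Lambda\times\Lambda$ matrices $Q_\ell,W_\ell$ with $\sum_\ell Q_\ell W_\ell A=I$, whose $(u,v)$ entries vanish when the graph distance from $u$ to $v$ exceeds $3d\ell$, and such that
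\[
|Q_\ell(u,v)|\le C_0\ell^{-d},\qquad|W_\ell(u,v)|\le C_0\ell^{2-d},\qquad(W_\ell AW_\ell)(v,v)\le C_0\ell^{2-d}
\]
for all $u,v\in\Lambda$. The constant $C_0$ depends only on $d$.
\end{lemma}

\begin{proof}
Put $N=L+1$. The functions $v\mapsto N^{-d/2}\prod_i\sin\frac{\pi k_i(v_i+N)}{2N}$, for $k\in\{1,\dots,2N-1\}^d$, form an orthonormal eigenbasis of $A$. The eigenvalues $\lambda_k=\sum_i4\sin^2\frac{\pi k_i}{4N}$ satisfy $|k|^2/N^2\le\lambda_k<4d$. In particular, for any function $g$,
\begin{equation}\label{eq:entries}
|g(A)(u,v)|\le N^{-d}\sum_k|g(\lambda_k)| .
\end{equation}

Write $\lambda=4d\sin^2\theta$. Then $\cos^2(\ell\theta)$ is a polynomial of degree $\ell$ in $\lambda$ which equals $1$ at $\lambda=0$. Hence the following are polynomials in $\lambda$ of degree at most $3d\ell$:
\[
q_\ell:=\Big(\frac{\sin\ell\theta}{\ell\sin\theta}\Big)^{2d},\qquad
w_\ell:=q_\ell\,\frac{1-\cos^{4d}(\ell\theta)}{\lambda}\quad(\ell<\ell_*).
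\]
At the last scale put $w_{\ell_*}:=q_{\ell_*}/\lambda$. Let $Q_\ell:=q_\ell(A)$ and $W_\ell:=w_\ell(A)$. The claim on vanishing entries follows from the degree bound when $\ell<\ell_*$, and is vacuous when $\ell=\ell_*$.

The double angle formula gives $q_{2\ell}=q_\ell\cos^{2d}(\ell\theta)$. So $\lambda q_\ell w_\ell=q_\ell^2-q_{2\ell}^2$ for $\ell<\ell_*$, and the sum telescopes: $\sum_\ell\lambda q_\ell w_\ell=q_1^2=1$.

It remains to bound the entries. We have $0\le q_\ell\le\min(1,4d/(\ell^2\lambda))^d$ and $\lambda_k\ge k_i^2/N^2$ for each $i$. Therefore
\[
N^{-d}\sum_kq_\ell(\lambda_k)\le\bigg(\frac1N\int_0^\infty\min\Big(1,\frac{4dN^2}{\ell^2x^2}\Big)\,dx\bigg)^d=(4\sqrt d)^d\,\ell^{-d}.
\]
Next, $1-\cos^{4d}(\ell\theta)\le2d\sin^2(\ell\theta)\le\ell^2\lambda$, and $1/\lambda_k\le\ell_*^2$. So on the spectrum of $A$, at every scale,
\[
0\le\lambda w_\ell\le1\qquad\text{and}\qquad0\le\lambda w_\ell^2\le w_\ell\le\ell^2q_\ell .
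\]
All three bounds now follow from~\eqref{eq:entries}.
\end{proof}

\subsection{Upper bound on height fluctuations}
Define
\[
\Sigma:=\sum_\ell\ell^{1-d/4},\qquad h_p:=(p\Sigma^4)^{\frac1{4-2H}} .
\]

\begin{prop}\label{prop:moments}
Let $p\ge24$. In every dimension $M_p\le Ch_p$. If $d\le3$ then also $\big\|\max_v|\varphi_v|\big\|_p\le Ch_p$.
\end{prop}

\begin{proof}
Put $h:=\max(M_p,h_p)<\infty$ and $r_\ell:=p^{1/4}\ell^{1-d/4}h^{H/2}$, so that
\begin{equation}\label{eq:sum-r}
\sum_\ell r_\ell=h_p^{1-H/2}h^{H/2}\le h .
\end{equation}
By Lemma~\ref{lem:scales},
\[
\varphi=\sum_\ell Q_\ell X^\ell,\qquad\text{where }X^\ell:=W_\ell A\varphi .
\]
Fix $\ell$, $v$ and $i$, and consider the surface $s_u:=C_0^{-1}r_\ell\,\ell^{d-2}W_\ell(u,v)e_i$. It is supported on at most $C\ell^d$ vertices, and
\[
\max_u|s_u|\le r_\ell\le h,\qquad\|\nabla s\|^2\le Cr_\ell^2\ell^{d-2},\qquad(\varphi,As)=C_0^{-1}r_\ell\,\ell^{d-2}X^\ell_v\cdot e_i .
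\]
Apply Lemma~\ref{lem:linear} and sum over $i$ to get
\begin{equation}\label{eq:one-scale}
\|X^\ell_v\|_p\le C\Big(\frac{\sqrt p\,\ell^{2-d/2}h^H}{r_\ell}+r_\ell\Big)=2Cr_\ell .
\end{equation}
Each row of $Q_\ell$ has at most $C\ell^d$ nonzero entries, of size at most $C_0\ell^{-d}$. So~\eqref{eq:one-scale} and~\eqref{eq:sum-r} give $M_p\le Ch_p^{1-H/2}h^{H/2}$. The same bound holds trivially for $h_p$, and hence for $h$. Dividing by $h^{H/2}$, we obtain $h\le Ch_p$, which proves the first claim.

For the second claim, the same property of the rows and H\"older's inequality give
\[
\max_v|(Q_\ell X^\ell)_v|\le C\Big(\ell^{-d}\sum_{u\in\Lambda}|X^\ell_u|^p\Big)^{1/p}.
\]
By~\eqref{eq:one-scale}, the $L^p$ norm of the right side is at most $C(2\ell_*/\ell)^{d/p}r_\ell$. When $d\le3$ we have $d/p\le1/8$ and $r_\ell\le(\ell/\ell_*)^{1/4}r_{\ell_*}\le(\ell/\ell_*)^{1/4}h$. Therefore
\[
\Big\|\max_v|\varphi_v|\Big\|_p\le C\sum_\ell(\ell/\ell_*)^{1/8}h\le Ch_p .\qedhere
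\]
\end{proof}

\begin{proof}[Proof of the upper bounds on the height in Theorems~\ref{thm:low}--\ref{thm:high}]
Markov's inequality with $p=(t/e)^\alpha$ shows that, for $\alpha,\kappa,t>0$,
\begin{equation}\label{eq:tails}
\|Y\|_p\le\kappa p^{1/\alpha}\ \text{ for all }p\ge24\quad\Longrightarrow\quad\P(|Y|\ge t\kappa)\le e^{24-(t/e)^\alpha}.
\end{equation}
Apply this to Proposition~\ref{prop:moments} with $\alpha=4-2H$, and note that
\begin{equation}\label{eq:Sigma}
\Sigma^{\frac4{4-2H}}\le C\begin{cases}L^\xi&d\le3,\\(\log L)^{\frac4{4-2H}}&d=4,\ L\ge2,\\1&d\ge5.\end{cases}
\end{equation}
This gives the three bounds.
\end{proof}

\subsection{Ground energy concentration}
\begin{proof}[Proof of the upper bounds on the energy in Theorems~\ref{thm:low}--\ref{thm:high}]
Take $S=\Lambda$ in Proposition~\ref{prop:conc}. By Jensen's inequality and Proposition~\ref{prop:moments}, for $p\ge24$,
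\[
\|\GE-\E\GE\|_p\le\|\GE^\eta-\GE^{\eta'}\|_p\le C\sqrt p\,L^{d/2}h_p^H=Cp^{\frac1{2-H}}L^{d/2}\,\Sigma^{\frac{4H}{4-2H}} .
\]
In view of~\eqref{eq:Sigma} and $\chi=H\xi+d/2$, the case $p=24$ gives the bounds on the standard deviation. The tail bounds follow from~\eqref{eq:tails} with $\alpha=2-H$.
\end{proof}

\section{Delocalization}\label{sec:deloc}

In this section we prove all the lower bounds. Constants depend only on $d$ and $H$.

A \emph{box} is a set $\Delta=v_0+\{-k,\dots,k\}^d\subset\Lambda$ with $k\ge0$, and its \emph{side} is $\ell=2k+1$. The \emph{tent} of height $h>0$ on $\Delta$ is the surface
\[
s_v:=2h\max\Big(0,1-\frac{\|v-v_0\|_\infty}{k+1}\Big)e_1 .
\]
It changes only across the at most $2d\ell^d$ edges that meet $\Delta$, and by at most $4h/\ell$ across each. Also $|s_v|\ge h$ when $\|v-v_0\|_\infty\le(k+1)/2$. Thus
\begin{equation}\label{eq:tent}
\|\nabla s\|^2\le32d\,h^2\ell^{d-2},\qquad|\{v\in\Delta:|s_v|\ge h\}|\ge2^{-d}|\Delta| .
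\end{equation}

\subsection{Tilting the disorder}
Define
\[
\psi(x):=\tfrac12\cov(B_{e_1}+B_{-e_1},B_x)=\tfrac14\big(2|x|^{2H}+2-|x-e_1|^{2H}-|x+e_1|^{2H}\big).
\]
With $\gamma:=1-2^{H-1}>0$, we claim that
\begin{equation}\label{eq:psi}
\gamma\ind_{\{|x|\ge1\}}\le\psi(x)\le\min(1,|x|^H).
\end{equation}
The upper bounds follow from Cauchy--Schwarz, applied to the definition and to the identity $2\psi(x)=1-\cov(B_{x+e_1}-B_x,B_{e_1})$. For the lower bound, as in~\cite[Claim~4.7]{DEP}, concavity of $y\mapsto y^H$ gives $2\psi(x)\ge y^H+1-(y+1)^H$ with $y=|x|^2$. This function of $y$ is increasing, and equals $0$ at $y=0$ and $2\gamma$ at $y=1$.

Fix $h>0$. For a box $\Delta$ put
\[
Z_\Delta:=\frac1{2h^{2H}}\sum_{v\in\Delta}(\eta_{v,he_1}+\eta_{v,-he_1}),\qquad\Psi_\Delta(\phi):=\sum_{v\in\Delta}\psi(\phi_v/h).
\]
By~\eqref{eq:cov} and~\eqref{eq:psi},
\begin{equation}\label{eq:Z}
\cov(Z_\Delta,\eta_{v,x})=\psi(x/h)\ind_{\{v\in\Delta\}},\qquad\cov(Z_\Delta,Z_{\Delta'})\le h^{-2H}|\Delta\cap\Delta'| .
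\end{equation}

We use the Cameron--Martin theorem~\cite[Chapter~14]{J} in the following form. If $Z$ is centered and jointly Gaussian with $\eta$, then the law of $\eta$ under $e^{Z-\var(Z)/2}\,d\P$ is the law of $(\eta_{v,x}+\cov(Z,\eta_{v,x}))_{v,x}$ under $\P$. So for $a\in\R$, weighting $\P$ by
\[
\rho_{\Delta,a}:=\exp\big(-aZ_\Delta-\tfrac12a^2\var(Z_\Delta)\big)
\]
amounts to replacing $\cH^\eta$ by $\cH^\eta-a\Psi_\Delta$. For $a>0$ this rewards the surface for reaching height $h$ on $\Delta$. The next proposition says that a reward comparable to the elastic cost is enough.

\begin{prop}\label{prop:local}
There are $K,\delta,\eps>0$, depending only on $d$ and $H$, such that for every $h>0$ and every box $\Delta$ of side $\ell$, the density $\rho_\Delta:=\rho_{\Delta,a}$ with $a=Kh^2/\ell^2$ satisfies
\begin{equation}\label{eq:local}
\sum_{v\in\Delta}\E\big[\rho_\Delta\ind_{\{|\varphi_v|\ge\eps h\}}\big]\ge\delta|\Delta| .
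\end{equation}
Moreover, for boxes $\Delta,\Delta'$ of sides $\ell,\ell'$,
\begin{equation}\label{eq:second}
\E[\rho_\Delta\rho_{\Delta'}]\le\exp\Big(K^2h^{4-2H}\frac{|\Delta\cap\Delta'|}{(\ell\ell')^2}\Big).
\end{equation}
\end{prop}

\begin{proof}
Write $\Psi=\Psi_\Delta$. Let $\hat\varphi$ be the minimizer of $\cH^\eta-a\Psi$; its law is that of $\varphi$ under $\rho_\Delta\,d\P$. Let $s$ be the tent of height $h$ on $\Delta$. We compare $\hat\varphi$ with the two surfaces $\phi^\pm:=\varphi^{\eta^{\pm s}}\pm s$, which have the laws of $\varphi\pm s$. By minimality,
\[
\GE^\eta-a\Psi(\hat\varphi)\le\cH^\eta(\hat\varphi)-a\Psi(\hat\varphi)\le\cH^\eta(\phi^\pm)-a\Psi(\phi^\pm),
\]
and by~\eqref{eq:identity},
\[
\E\,\cH^\eta(\phi^\pm)=\E\GE^\eta\pm\E(\varphi,As)+\tfrac12\|\nabla s\|^2 .
\]
Taking expectations in the first display and adding over the two signs gives
\[
2\,\E\Psi(\hat\varphi)\ge\E\big[\Psi(\varphi+s)+\Psi(\varphi-s)\big]-\frac{\|\nabla s\|^2}a .
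\]
At each vertex, at least one of $\varphi_v\pm s_v$ has norm at least $|s_v|$. So by~\eqref{eq:tent} and~\eqref{eq:psi} the right side is at least $(2^{-d}\gamma-32d/K)|\Delta|$. Choosing $K:=2^{d+6}d/\gamma$ and $\delta:=2^{-d-3}\gamma$, we get $\E\Psi(\hat\varphi)\ge2\delta|\Delta|$. With $\eps:=\delta^{1/H}$, \eqref{eq:psi} gives $\psi(x)\le\delta+\ind_{\{|x|\ge\eps\}}$, and~\eqref{eq:local} follows.

Finally, $\E[\rho_{\Delta,a}\rho_{\Delta',a'}]=\exp(aa'\cov(Z_\Delta,Z_{\Delta'}))$, so~\eqref{eq:second} follows from~\eqref{eq:Z}.
\end{proof}

\subsection{Lower bounds on height fluctuations}
\begin{proof}[Proof of the lower bounds on the height in Theorems~\ref{thm:low} and~\ref{thm:high}]
Let $F$ be the event that $|\varphi_v|\ge\eps h$ for at least $\frac\delta2|\Delta|$ vertices of $\Delta$. By~\eqref{eq:local}, $\E[\rho_\Delta\ind_F]\ge\delta/2$. Cauchy--Schwarz and~\eqref{eq:second} then give
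\[
\P(F)\ge\frac{\delta^2}4\exp\big(-K^2h^{4-2H}\ell^{d-4}\big).
\]
For $d\le3$ take $\Delta=\Lambda$ and $\eps h=tL^\xi$. For $d\ge5$ take $\Delta=\{v\}$ and $\eps h=t$.
\end{proof}

In dimension four every scale has the same cost, and we average over the scales.

\begin{proof}[Proof of~\eqref{eq:four-height}]
Let $m$ satisfy $3^m\le2L+1<3^{m+1}$, and let $\Lambda^0$ be a box of side $3^m$, so that $|\Lambda^0|\ge3^{-4}|\Lambda|$. Define $h$ by $K^2h^{4-2H}=\log(m+1)$. Then $\eps h\ge c(\log\log L)^{\frac1{4-2H}}$.

For $0\le j\le m$, partition $\Lambda^0$ into boxes of side $3^j$, and let $\Delta_j(v)$ be the one containing $v$. Put
\[
\bar\rho_v:=\frac1{m+1}\sum_{j=0}^m\rho_{\Delta_j(v)} .
\]
Summing~\eqref{eq:local} over each partition and averaging over $j$ gives
\[
\sum_{v\in\Lambda^0}\E\big[\bar\rho_v\ind_{\{|\varphi_v|\ge\eps h\}}\big]\ge\delta|\Lambda^0| .
\]
By~\eqref{eq:second} and the convexity of $x\mapsto(m+1)^x$ on $[0,1]$,
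\[
\E\big[\rho_{\Delta_i(v)}\rho_{\Delta_j(v)}\big]\le(m+1)^{9^{-|i-j|}}\le1+m\,9^{-|i-j|}.
\]
Hence $\E\bar\rho_v^2\le1+\sum_{j\in\Z}9^{-|j|}\le3$. By Cauchy--Schwarz, $\sum_{v\in\Lambda^0}\P(|\varphi_v|\ge\eps h)\ge\delta^2|\Lambda^0|/3$.
\end{proof}

\subsection{Ground energy anti-concentration}
\begin{proof}[Proof of the lower bounds on the energy in Theorem~\ref{thm:low}]
Let $s$ be the tent of height $h:=\sqrt t\,L^\xi$ on $\Lambda$, and put $b:=h^2L^{d-2}=tL^\chi$. By~\eqref{eq:cov} and~\eqref{eq:tent}, $\|\nabla s\|^2\le Cb$, and $Y:=\eta(s)+\eta(-s)$ is a centered Gaussian with
\[
\var(Y)=(4-4^H)\sum_v|s_v|^{2H}\ge ch^{2H}L^d .
\]
If $Y\ge4b+\|\nabla s\|^2$ then, by~\eqref{eq:three}, one of $\GE^\eta$, $\GE^{\eta^s}$, $\GE^{\eta^{-s}}$ differs from $\E\GE$ by at least $b$. These three variables have the same law, so
\[
3\,\P\big(|\GE-\E\GE|\ge b\big)\ge\P(Y\ge Cb)\ge c\exp\Big(-\frac{Cb^2}{h^{2H}L^d}\Big)=ce^{-Ct^{2-H}} .
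\]
This is the lower bound in~\eqref{eq:low-energy}. The case $t=1$ gives $\std(\GE)\ge cL^\chi$.
\end{proof}

For $d\ge4$ we bound the variance from below by a covariance with the disorder, in the spirit of Wehr and Aizenman~\cite{WA}.

\begin{proof}[Proof of the lower bounds on the energy in Theorems~\ref{thm:four} and~\ref{thm:high}]
Fix $h>0$. For every $a\in\R$,
\[
\E[\rho_{\Lambda,a}\GE]=\E\min(\cH^\eta-a\Psi_\Lambda)\le\E\GE-a\,\E\Psi_\Lambda(\varphi),
\]
with equality at $a=0$. The left side is differentiable in $a$ because $\GE\in L^2$. So the two sides have the same derivative at $0$, that is, $\cov(Z_\Lambda,\GE)=\E\Psi_\Lambda(\varphi)$. By Cauchy--Schwarz, \eqref{eq:psi} and~\eqref{eq:Z},
\[
\std(\GE)\ge\frac{\E\Psi_\Lambda(\varphi)}{\std(Z_\Lambda)}\ge\gamma h^H|\Lambda|^{-1/2}\sum_{v\in\Lambda}\P(|\varphi_v|\ge h).
\]
The last sum is at least $c|\Lambda|$ for $h=c(\log\log L)^{\frac1{4-2H}}$ when $d=4$, and for $h=1$ when $d\ge5$, by the lower bounds on the height.
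\end{proof}

\section{Existence, uniqueness and concentration}\label{sec:exist}

It remains to prove Propositions~\ref{prop:exist} and~\ref{prop:conc}. The only earlier result used here is the deterministic Proposition~\ref{prop:identity}.

\subsection{Existence and uniqueness}
\begin{proof}[Proof of Proposition~\ref{prop:exist}]
By Fernique's theorem~\cite{F}, the supremum of the absolute value of a continuous Gaussian process on a compact metric space has finite moments of all orders. Let
\[
R(\eta):=\max_{v\in\Lambda}\sup_{x\in\R^n}\frac{|\eta_{v,x}|}{1+|x|}\le\sum_{v\in\Lambda}\sum_{j\ge0}2^{1-j}\sup_{|x|\le2^j}|\eta_{v,x}| .
\]
By scaling, $\|R(\eta)\|_p\le|\Lambda|\sum_{j\ge0}2^{1-j+jH}\,\|\sup_{|x|\le1}|B_x|\|_p<\infty$ for every $p$.

Since $A$ is positive definite, a surface with $\max_v|\phi_v|=y$ has
\[
\cH^\eta(\phi)\ge c_\Lambda y^2-|\Lambda|R(\eta)(1+y),
\]
while $\cH^\eta(0)=0$. Here $c_\Lambda,C_\Lambda>0$ may depend on $\Lambda$. So the continuous function $\cH^\eta$ attains its minimum, and every minimizer $\varphi$ satisfies
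\begin{equation}\label{eq:apriori}
\max_v|\varphi_v|\le C_\Lambda(1+R(\eta)),\qquad|\GE^\eta|\le C_\Lambda(1+R(\eta))^2 .
\end{equation}
This gives the finiteness of the moments.

For uniqueness, fix a surface $s$ and let $Y\ge0$ be the maximum of $(\varphi-\varphi',As)$ over pairs $\varphi,\varphi'$ of minimizers. For $\tau>0$, apply~\eqref{eq:shift} to $\varphi$ with the shift $\tau s$ and to $\varphi'$ with the shift $-\tau s$. Adding and taking expectations gives $\tau\,\E Y\le\tau^2\|\nabla s\|^2$. Letting $\tau\to0$ shows that $Y=0$ almost surely. Now let $s$ run over a basis and use that $A$ is invertible.
\end{proof}

\subsection{Concentration}\label{sec:conc-proof}
\begin{proof}[Proof of Proposition~\ref{prop:conc}]
We follow the rotation argument of Maurey and Pisier~\cite{P}. For $\theta\in[0,\pi/2]$, let $\omega_\theta$ equal $\eta\cos\theta+\eta'\sin\theta$ on $S$ and $\eta$ off $S$. Thus $\omega_0=\eta$, $\omega_{\pi/2}=\eta'$, and each $\omega_\theta$ has the law of $\eta$. The derivative $\dot\omega_\theta$ in $\theta$ vanishes off $S$. On $S$ it is a copy of the disorder, independent of $\omega_\theta$.

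Since $R(\omega_\theta)\le R(\eta)+R(\eta')$, \eqref{eq:apriori} places the minimizers for all $\theta$ in one random compact set. On that set the functions $\theta\mapsto\cH^{\omega_\theta}(\phi)$ are uniformly Lipschitz, so $\theta\mapsto\GE^{\omega_\theta}$ is Lipschitz. Let $\theta\in(0,\pi/2)$ be a point of differentiability and let $\phi$ minimize $\cH^{\omega_\theta}$. The function $\theta'\mapsto\cH^{\omega_{\theta'}}(\phi)-\GE^{\omega_{\theta'}}$ is nonnegative and vanishes at $\theta$, so its derivative vanishes there too. Hence
\[
\GE^{\eta'}-\GE^\eta=\int_0^{\pi/2}\dot\omega_\theta(\varphi^{\omega_\theta})\,d\theta .
\]
Given $\omega_\theta$, the integrand is a centered Gaussian with variance $\sum_{v\in S}|\varphi^{\omega_\theta}_v|^{2H}$. By Minkowski's inequality, used twice, and since $Hp\le p$,
\[
\|\GE^{\eta'}-\GE^\eta\|_p\le\frac\pi2\sqrt p\,\Big\|\sum_{v\in S}|\varphi_v|^{2H}\Big\|_{p/2}^{1/2}\le2\sqrt{p|S|}\,M_p^H .\qedhere
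\]
\end{proof}

\end{document}
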